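\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\bE}{{\bf E}}
\newcommand{\bF}{{\bf F}}
\newcommand{\bJ}{{\bf J}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bz}{{\bf z}}
\newcommand{\curl}{{\bf curl}}
\newcommand{\dist}{\operatorname{dist}}
\newenvironment{proof}{\noindent{\bf Proof.} }{\hfill$\Box$\medskip}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{A short proof of non-uniqueness for a three-dimensional\\ inverse eddy current problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the theorem of Chen, Liang and Zou that tangential electric boundary data do not determine the secondary current in an eddy current model. We first identify the field of a non-radiating source as the zero extension of a Dirichlet solution in the conductor. This takes two applications of the Lax--Milgram theorem, and needs no interface problem and no boundary integral. A single weighted energy identity then completes the proof. It also shows that the radiating part of the current is exponentially small in the ratio of burial depth to skin depth. The argument covers Lipschitz domains and bounded measurable coefficients. Finally, under explicit geometric assumptions and bounds on the conductivity, we derive the accompanying regularity, compactness and stability results.
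\end{abstract}

\section{Introduction}

In eddy current testing and in geophysical prospecting, a low frequency source placed in the air induces currents in a conductor, and one looks for an anomaly $\sigma$ of the conductivity by measuring the electric field outside. The anomaly affects the measurement through the secondary current $i\omega\sigma\bE(\sigma)$. A basic question is whether the data determine this current.

The obstruction comes from non-radiating sources, which are classical in electromagnetism \cite{BC,DW}. They were characterized variationally in \cite{AM} for Maxwell's equations, in \cite{ACV} for the eddy current equations, and in \cite{ACTV} for the Helmholtz equation in heterogeneous media. Building on \cite{ACV}, Chen, Liang and Zou \cite{CLZ} treated partial boundary data. Let $W$ be the space of solutions of the homogeneous adjoint equation in the conductor. They proved that sources orthogonal to $W$ do not radiate \cite[Theorem 3.1]{CLZ}, and that a secondary current with nonzero data has nonzero components both along $W$ and orthogonal to it, so that it cannot be recovered uniquely \cite[Theorem 3.2]{CLZ}. These two statements form the main result that we reprove. The first also underlies the regularity theorem of \cite{CLZ}, and through it the analysis of the regularized problem there and in \cite{CL}.

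The proof in \cite{CLZ} introduces an adjoint transmission problem on the whole domain, with an arbitrary jump taken from a trace space. It needs the well-posedness of that problem, applies Green's formula on both sides of the interface, and concludes by duality of traces. We reverse the direction of the argument. Instead of showing that the given field vanishes in the air, we construct a field that vanishes there and check, in one line, that it solves the problem. For the second statement we test the adjoint equation with a cutoff. This requires no smoothness of $\sigma$ and gives an explicit bound. Both statements are obtained at full strength, and no result of \cite{CLZ} is used.

The tools themselves are old. That a field confined to a region comes from a non-radiating source is the idea of \cite{DW}. Splitting a function into a part with zero trace and a solution of the homogeneous equation is standard in domain decomposition \cite{QV}. The cutoff estimate is of Caccioppoli--Agmon type \cite{Agmon}, and exponential decay inside a conductor is proved, for instance, in \cite[Theorem 2.2]{HJN}. Our contribution is the shorter route and the resulting bound.

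The paper is arranged as follows. Section \ref{s2} states the forward problem and proves its uniqueness. Section \ref{s3} proves the main result. Section \ref{s4} is a supplement on which the main result does not depend. It treats regularity, compactness and regularized minimizers, using two quoted regularity theorems and some hypotheses that are not stated in \cite{CLZ}. Section \ref{s5} concludes.

\section{The forward problem}\label{s2}

\subsection{The eddy current model}

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain with $\overline\Omega=\overline\Omega_0\cup\overline\Omega_c$. The air $\Omega_0$ and the conductor $\Omega_c$ are disjoint Lipschitz domains, $\Omega_0$ is simply connected, and $\Gamma_{0c}=\partial\Omega_0\cap\partial\Omega_c$. The measurement surface $\Gamma$ is a relatively open Lipschitz part of $\partial\Omega$, and $\Gamma_D=\partial\Omega\setminus\overline\Gamma$. We assume that $\Gamma\subset\partial\Omega_0$ and that $\partial\Omega_0\setminus\overline\Gamma$ is connected. Both properties belong to the configuration of \cite{CLZ} and are used in the proofs there; see also Remark \ref{r1}.

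The frequency $\omega$ is positive. The coefficients $\mu$ in $\Omega$ and $\varepsilon$ in $\Omega_0$ are real, bounded and measurable, with positive lower bounds. We denote that of $\mu$ by $\mu_m$. The background conductivity $\sigma_0$ is a positive constant in $\Omega_c$ and zero in $\Omega_0$. An anomaly $\sigma$ is a bounded real function, vanishing in $\Omega_0$, such that $\sigma_0+\sigma$ has a positive lower bound in $\Omega_c$. For a source $\bJ\in L^2(\Omega)^3$ the model reads
\begin{equation}\label{model}
\left\{\begin{array}{ll}
\nabla\times(\mu^{-1}\nabla\times\bE)-i\omega(\sigma_0+\sigma)\bE=\bJ&\mbox{in }\Omega,\\
\nabla\cdot\varepsilon\bE=0&\mbox{in }\Omega_0,\\
\bn\times\nabla\times\bE=0,\quad\bn\cdot\bE=0&\mbox{on }\Gamma,\\
\bn\times\bE=0&\mbox{on }\Gamma_D.
\end{array}\right.
\end{equation}

\subsection{The weak formulation and uniqueness}

We write $(\cdot,\cdot)_D$ and $\|\cdot\|_D$ for the inner product and norm of $L^2(D)$, and omit $D$ when $D=\Omega$. Vector fields in $L^2(\Omega_c)^3$ are extended by zero. Set
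\begin{align*}
H_\Gamma(\curl;\Omega)&=\{\bu\in H(\curl;\Omega)\mid\bn\times\bu=0\mbox{ on }\Gamma_D\},\\
H^1_\Gamma(\Omega_0)&=\{\phi\in H^1(\Omega_0)\mid\phi=0\mbox{ on }\partial\Omega_0\setminus\Gamma\},\\
\bY&=\{\bu\in H_\Gamma(\curl;\Omega)\mid(\varepsilon\bu,\nabla\phi)_{\Omega_0}=0\ \ \forall\,\phi\in H^1_\Gamma(\Omega_0)\},\\
a_\sigma(\bu,\bv)&=(\mu^{-1}\nabla\times\bu,\nabla\times\bv)-i\omega((\sigma_0+\sigma)\bu,\bv).
\end{align*}
The weak form of \eqref{model} is to find $\bE\in\bY$ with
\begin{equation}\label{weak}
a_\sigma(\bE,\bF)=(\bJ,\bF)\qquad\forall\,\bF\in H_\Gamma(\curl;\Omega).
\end{equation}
The next lemma is the usual energy argument, as in \cite[Lemma 2.2]{CLZ}.

\begin{lem}\label{unique}
If $\bu\in\bY$ and $a_\sigma(\bu,\bu)=0$, then $\bu=0$. Hence \eqref{weak} has at most one solution.
\end{lem}

\begin{proof}
The real and imaginary parts give $\nabla\times\bu=0$ in $\Omega$ and $\bu=0$ in $\Omega_c$. So $\bu=\nabla p$ in the simply connected domain $\Omega_0$, with $p\in H^1(\Omega_0)$. The zero extension of $\bu|_{\Omega_0}$ is curl free in $\mathbb R^3\setminus\overline\Gamma$, so $p$ is constant on the connected set $\partial\Omega_0\setminus\overline\Gamma$. Subtracting this constant, we have $p\in H^1_\Gamma(\Omega_0)$. Thus $(\varepsilon\bu,\bu)_{\Omega_0}=(\varepsilon\bu,\nabla p)_{\Omega_0}=0$.
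\end{proof}

Let the applied current $\bJ_s\in L^2(\Omega)^3$ be divergence free and compactly supported in $\Omega_0$. We denote by $\bE(\sigma)$ the solution of \eqref{weak} with $\bJ=i\omega\bJ_s$, and put $\bE_0=\bE(0)$. For $\bJ\in L^2(\Omega_c)^3$, the \emph{field of $\bJ$} is the solution of \eqref{weak} with $\sigma=0$. By subtraction,
\begin{equation}\label{secondary}
\bE(\sigma)-\bE_0\ \mbox{ is the field of }\ \bJ_e=i\omega\sigma\bE(\sigma).
\end{equation}
Section \ref{s3} needs no global existence theory. The fields $\bE(\sigma)$ and $\bE_0$ enter through the hypothesis on the data, and all other fields are constructed.

\section{Non-uniqueness of the inverse problem}\label{s3}

Following \cite{CLZ}, let $W$ consist of all $\bu\in H(\curl;\Omega_c)$ such that
$$
\nabla\times(\mu^{-1}\nabla\times\bu)+i\omega\sigma_0\bu=0\ \mbox{ in }\Omega_c,\qquad
\bn\times\bu=0\ \mbox{ on }\partial\Omega_c\setminus\Gamma_{0c}.
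$$
Then $L^2(\Omega_c)^3=\overline W\oplus W^\perp$, where $\overline W$ is the closure in $L^2$. Put $\bV=H_0(\curl;\Omega_c)$. After extension by zero, $\bV\subset\bY$. By the density of $C_0^\infty(\Omega_c)^3$ in $\bV$, the differential equation defining $W$ is equivalent to
\begin{equation}\label{adj}
a_0(\bw,\bu)=0\qquad\forall\,\bw\in\bV.
\end{equation}

\subsection{Non-radiating sources}

\begin{thm}\label{nonrad}
Every $\bJ\in W^\perp$ has a unique field $\bE$, and $\bE=0$ in $\Omega_0$. In particular, $\bn\times\bE=0$ on $\Gamma_{0c}$ and on $\Gamma$.
\end{thm}

\begin{proof}
Since $\sigma_0>0$ in $\Omega_c$, we have $|a_0(\bw,\bw)|\ge c\|\bw\|^2_{H(\curl;\Omega_c)}$ on $\bV$. Let $\bF\in H_\Gamma(\curl;\Omega)$. The Lax--Milgram theorem gives $\bE\in\bV$, independent of $\bF$, and $\bz\in\bV$ such that
$$
a_0(\bE,\bw)=(\bJ,\bw),\qquad a_0(\bw,\bz)=a_0(\bw,\bF)\qquad\forall\,\bw\in\bV.
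$$
The restriction of $\bF-\bz$ to $\Omega_c$ satisfies \eqref{adj}. Its tangential trace vanishes on $\partial\Omega_c\setminus\Gamma_{0c}\subset\Gamma_D$. It therefore lies in $W$, and
$$
(\bJ,\bF)=(\bJ,\bz)=a_0(\bE,\bz)=a_0(\bE,\bF).
$$
So $\bE$ is a field of $\bJ$, and it is the only one by Lemma \ref{unique}. It belongs to $\bV$, so it vanishes in $\Omega_0$ and has zero tangential trace on $\Gamma_{0c}$ and $\Gamma$.
\end{proof}

\begin{rem}\label{r1}
The topological assumptions on $\Omega_0$ entered only through uniqueness. Without them, Theorem \ref{nonrad} still holds whenever \eqref{weak} with $\sigma=0$ has at most one solution, that is, whenever the field of a source is well defined.
\end{rem}

\subsection{Non-uniqueness of the recovery}

Let $\delta=\sqrt{2/(\omega\mu_m\sigma_0)}$ be the skin depth. An element of $\overline W$ cannot concentrate away from the surface of the conductor.

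\begin{lem}\label{skin}
Let $K\subset\Omega_c$ be compact and $d=\dist(K,\partial\Omega_c)$. Then
$$
\cosh(d/\delta)\,\|\bu\|_K\le\|\bu\|_{\Omega_c}\qquad\forall\,\bu\in\overline W.
$$
\end{lem}

\begin{proof}
By continuity we may take $\bu\in W$. For $0<r<d$ put
$$
\chi(x)=\sinh\big(\delta^{-1}\max\{r-\dist(x,K),0\}\big).
$$
This Lipschitz function has compact support in $\Omega_c$, so $\chi^2\bu\in\bV$. Write
$$
A=\|\mu^{-1/2}\chi\nabla\times\bu\|_{\Omega_c},\qquad
B=\|\mu^{-1/2}|\nabla\chi|\bu\|_{\Omega_c},\qquad
Q=\omega\sigma_0\|\chi\bu\|_{\Omega_c}^2.
$$
Taking $\bw=\chi^2\bu$ in \eqref{adj} gives
$$
A^2-iQ=-2(\mu^{-1}\nabla\chi\times\bu,\chi\nabla\times\bu)_{\Omega_c}.
$$
Hence $A^4+Q^2\le4A^2B^2\le A^4+4B^4$. So $Q\le2B^2$, and
$$
0\le\int_{\Omega_c}(\delta^2|\nabla\chi|^2-\chi^2)|\bu|^2\,dx.
$$
The weight in this integral is at most $\cosh^2-\sinh^2=1$ almost everywhere. On $K$ the function $\chi$ is constant, so the weight equals $1-\cosh^2(r/\delta)$ almost everywhere there. Thus $0\le\|\bu\|_{\Omega_c}^2-\cosh^2(r/\delta)\|\bu\|_K^2$, and we let $r\to d$.
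\end{proof}

We can now finish the proof of the main result. Compact support of the anomaly is a standing assumption of \cite{CLZ}.

\begin{thm}\label{main}
Let $\sigma$ have compact support $K\subset\Omega_c$, let $d=\dist(K,\partial\Omega_c)$, and suppose that $\bn\times(\bE(\sigma)-\bE_0)\ne0$ on $\Gamma$. Write
$$
\bJ_e=i\omega\sigma\bE(\sigma)=\bJ_1+\bJ_2,\qquad\bJ_1\in\overline W,\quad\bJ_2\in W^\perp.
$$
Then $\bJ_1\ne0$, $\bJ_2\ne0$, and
\begin{equation}\label{bound}
\|\bJ_1\|\le\frac{\|\bJ_e\|}{\cosh(d/\delta)}.
\end{equation}
The distinct sources $\bJ_e+t\bJ_2$, $t\in\mathbb C$, all have the same field in $\Omega_0$ and the same data on $\Gamma$. Hence the data do not determine $\sigma\bE(\sigma)$ uniquely.
\end{thm}

\begin{proof}
If $\bJ_1=0$, the data vanish by \eqref{secondary} and Theorem \ref{nonrad}. So $\bJ_1\ne0$. Since $\bJ_e$ vanishes outside $K$, Lemma \ref{skin} yields
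$$
\|\bJ_1\|^2=(\bJ_e,\bJ_1)\le\|\bJ_e\|\,\|\bJ_1\|_K\le\frac{\|\bJ_e\|\,\|\bJ_1\|}{\cosh(d/\delta)}.
$$
This proves \eqref{bound}. In particular $\|\bJ_1\|<\|\bJ_e\|$, so $\bJ_2\ne0$. The remaining assertions follow from Theorem \ref{nonrad} and linearity.
\end{proof}

\begin{rem}
As in \cite{CLZ}, non-uniqueness refers to the recovery of the current among sources in $\Omega_c$. It is not asserted that the competing sources arise from other conductivities. They can be chosen with compact support: for $\phi\in C_0^\infty(\Omega_c)$, taking $\bw=\nabla\phi$ in \eqref{adj} shows that $\nabla\phi\in W^\perp$, so $\bJ_e+\nabla\phi$ has the same data.
\end{rem}

\begin{rem}
The proof of $\bJ_2\ne0$ in \cite{CLZ} uses $\sigma\bE(\sigma)\in H_0(\curl;\Omega_c)$, which requires some smoothness of $\sigma$, and works with $W$ rather than its closure. Lemma \ref{skin} involves only $L^2$ norms. It therefore applies to $\overline W$ and to discontinuous anomalies.
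\end{rem}

\section{Regularity, compactness and regularization}\label{s4}

We turn to the companion results \cite[Theorem 2.2, Lemma 3.2, Theorems 3.3 and 3.4]{CLZ}. In this section we assume in addition that:
\begin{itemize}
\item $\Omega$ is a convex polyhedron, and $\varepsilon$ is constant;
\item $\Omega_0$ and $\Omega_c$ are polyhedra with connected boundaries, each with a face on $\partial\Omega$;
\item $\Gamma$ is an open face of $\Omega$, and $\overline\Gamma\cap\overline\Omega_c=\emptyset$.
\end{itemize}
This includes the layered box used in the computations of \cite{CLZ}. We make no claim for a general $\Gamma$. When the boundary condition changes inside a face, even the scalar estimate (R2) below fails \cite{VV}. We quote two results.

\medskip\noindent
{\bf (R1)} \cite{PS} Every $\bu\in H_\Gamma(\curl;\Omega)$ can be written as $\bu=\bz+\nabla p$, where $\bz\in H^1(\Omega)^3$ and $p\in H^1(\Omega)$ vanish on $\Gamma_D$ and depend linearly and boundedly on $\bu$.

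\medskip\noindent
{\bf (R2)} \cite[Theorem 1.1]{VV}, \cite{JK} Let $D$ be a Lipschitz polyhedron with connected boundary. Split $\partial D$ into a union of faces $N$ and a nonempty remainder $S$, with interior dihedral angle less than $\pi$ along each edge where they meet. Suppose that $p\in H^1(D)$ is a weak solution of $\Delta p=h$ in $D$, $\partial_\bn p=g$ on $N$, and $p=f$ on $S$, where $h\in L^2(D)$, $g\in L^2(N)$ and $f\in H^1(\partial D)$. Then
$$
\|p\|_{H^{3/2}(D)}+\|p\|_{H^1(\partial D)}\le C\big(\|h\|_D+\|g\|_N+\|f\|_{H^1(\partial D)}\big).
$$
For $h=0$, \cite{VV} bounds the nontangential maximal function of $\nabla p$ in $L^2(\partial D)$, and the $H^{3/2}$ bound then follows from \cite{JK}. A general $h$ is removed by subtracting its Newtonian potential.

\medskip
Using (R1) to reduce Maxwell regularity to the Laplacian is the method of \cite{BS}. We also need an elementary extension. If $\psi\in H^1(\Omega_c)$ vanishes on $\partial\Omega_c\cap\partial\Omega$, extend it by zero outside $\Omega$, and then apply a Sobolev extension operator for the Lipschitz set $\mathbb R^3\setminus\overline\Omega_0$. This gives an extension $\tilde\psi\in H^1_0(\Omega)$ with $\|\tilde\psi\|_{H^1(\Omega)}\le C\|\psi\|_{H^1(\Omega_c)}$.

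\subsection{Regularity of the solution}

\begin{lem}\label{coercive}
For all $\bu\in\bY$,
\begin{equation}\label{two}
\|\bu\|_{H(\curl;\Omega)}\le C\big(\|\nabla\times\bu\|+\|\bu\|_{\Omega_c}\big),\qquad
\|\bn\times\bu\|_\Gamma\le C\|\bu\|_{H(\curl;\Omega)}.
\end{equation}
\end{lem}

\begin{proof}
Write $\bu=\bz+\nabla p$ by (R1), and let $\tilde p$ extend $p|_{\Omega_c}$ as above. Then $(p-\tilde p)|_{\Omega_0}\in H^1_\Gamma(\Omega_0)$, so $\|\bu\|^2_{\Omega_0}=(\bu,\bz+\nabla\tilde p)_{\Omega_0}$. Hence
$$
\|\bu\|_{\Omega_0}\le\|\bz\|+C\|p\|_{H^1(\Omega_c)}\le C\big(\|\bu\|_{\Omega_c}+\|\bz\|+\|p\|\big).
$$
The map $\bu\mapsto(\bz,p)$ is compact into $L^2$. The map $\bu\mapsto(\nabla\times\bu,\bu|_{\Omega_c})$ is injective on $\bY$ by Lemma \ref{unique}. The Peetre--Tartar lemma \cite[Theorem I.2.1]{GR} now gives the first estimate.

For the second, take a smooth real $\chi$ equal to $1$ near $\overline\Gamma$ and to $0$ near $\overline\Omega_c$, and this time decompose $\chi\bu=\bz+\nabla p$. If $\psi\in H^1(\Omega)$ vanishes on $\Gamma_D$, then $\chi\psi\in H^1_\Gamma(\Omega_0)$, so $(\bu,\nabla(\chi\psi))=0$. This is the weak form of
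\begin{equation}\label{scalar}
\Delta p=\bu\cdot\nabla\chi-\nabla\cdot\bz\ \mbox{ in }D,\qquad\partial_\bn p=-\bn\cdot\bz\ \mbox{ on }N,
\end{equation}
with $D=\Omega$ and $N=\Gamma$. Also $p=0$ on $\Gamma_D$, and convexity gives the angle condition. By (R2), $\|p\|_{H^1(\partial\Omega)}\le C\|\bu\|_{H(\curl;\Omega)}$. This bounds $\bn\times\bu=\bn\times\bz+\bn\times\nabla p$ in $L^2(\Gamma)^3$.
\end{proof}

The first estimate makes $a_\sigma$ coercive on $\bY$. We have $H_\Gamma(\curl;\Omega)=\bY\oplus\nabla H^1_\Gamma(\Omega_0)$, with gradients extended by zero. If $\bJ\in L^2(\Omega_c)^3$ or $\bJ=i\omega\bJ_s$, both sides of \eqref{weak} vanish on the second summand. For these sources \eqref{weak} is therefore solvable, and
\begin{equation}\label{stab}
\|\bE\|_{H(\curl;\Omega)}\le C\|\bJ\|,
\end{equation}
where $C$ depends on $\sigma$ only through the lower bound of $\sigma_0+\sigma$.

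\begin{thm}\label{reg}
If $\bJ\in L^2(\Omega_c)^3$ vanishes outside a compact set $K\subset\Omega_c$, then its field $\bu$ satisfies $\|\bu\|_{H^{1/2}(\Omega_0)}\le C_K\|\bJ\|$. In particular, $\bE(\sigma)-\bE(\sigma_e)\in H^{1/2}(\Omega_0)^3$ for any compactly supported anomalies $\sigma$ and $\sigma_e$.
\end{thm}

\begin{proof}
Take a smooth real $\chi$ equal to $0$ near $K$ and to $1$ outside a compact subset of $\Omega_c$. Write $\chi\bu=\bz+\nabla p$ by (R1). Let $\psi\in H^1(\Omega_c)$ vanish on $\partial\Omega_c\cap\partial\Omega$. Testing \eqref{weak} with $\nabla(\chi\tilde\psi)$ gives $(\bu,\nabla(\chi\psi))_{\Omega_c}=0$. So \eqref{scalar} holds with $D=\Omega_c$ and $N=\Gamma_{0c}$, and $p=0$ on the other faces of $\Omega_c$. Along an edge where $\Gamma_{0c}$ meets $\partial\Omega$, the angles of $\Omega_0$ and $\Omega_c$ are positive and their sum is at most $\pi$. Thus (R2) applies and gives $p\in H^1(\partial\Omega_c)$.

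The trace of $p$ vanishes along these edges. Hence the function $f$ equal to $p$ on $\Gamma_{0c}$ and to zero on the rest of $\partial\Omega_0$ lies in $H^1(\partial\Omega_0)$. Since $\bu\in\bY$ and $\chi=1$ in $\Omega_0$, \eqref{scalar} also holds with $D=\Omega_0$ and $N=\Gamma$, and $p=f$ on $\partial\Omega_0\setminus\Gamma$. By (R2), $p\in H^{3/2}(\Omega_0)$, so $\bu=\bz+\nabla p\in H^{1/2}(\Omega_0)^3$. Each step is bounded by $C_K\|\bu\|_{H(\curl;\Omega)}$, and \eqref{stab} gives the estimate. The last assertion follows from \eqref{secondary}.
\end{proof}

The constant here depends on $K$, whereas \cite[Lemma 2.3]{CLZ} states a uniform one. We do not need such a constant, because the trace estimate in \eqref{two} holds on all of $\bY$.

\subsection{Compactness and the regularized problem}

In \cite{CLZ} the anomaly ranges over $H^1_0(\Omega_c)$. To ensure that the forward problem is well posed, we impose bounds, as in \cite{CL}. Fix $0<m\le\sigma_0\le M$ and $\alpha>0$. For data $\bg\in L^2(\Gamma)^3$, set
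\begin{align*}
\mathcal A&=\{\sigma\in H^1_0(\Omega_c)\mid m\le\sigma_0+\sigma\le M\},\\
\Phi_\bg(\sigma)&=\frac12\|\bn\times\bE(\sigma)-\bg\|_\Gamma^2+\frac\alpha2\|\nabla\sigma\|^2_{\Omega_c}.
\end{align*}

\begin{thm}
The map $\sigma\mapsto\bn\times\bE(\sigma)$ is compact from $\mathcal A\subset H^1_0(\Omega_c)$ to $L^2(\Gamma)^3$. Each $\Phi_\bg$ has a minimizer in $\mathcal A$. If $\bg_k\to\bg$ in $L^2(\Gamma)^3$ and $\sigma_k$ minimizes $\Phi_{\bg_k}$, then a subsequence of $\{\sigma_k\}$ converges in $L^2(\Omega_c)$ to a minimizer of $\Phi_\bg$.
\end{thm}

\begin{proof}
A bounded sequence $\{\sigma_k\}$ in $\mathcal A$ has a subsequence converging to some $\sigma\in\mathcal A$ weakly in $H^1_0(\Omega_c)$, strongly in $L^2(\Omega_c)$, and almost everywhere. The difference $\bE(\sigma_k)-\bE(\sigma)$ solves \eqref{weak} with anomaly $\sigma_k$ and source $i\omega(\sigma_k-\sigma)\bE(\sigma)$. By \eqref{two}, \eqref{stab} and dominated convergence,
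$$
\|\bn\times(\bE(\sigma_k)-\bE(\sigma))\|_\Gamma\le C\|(\sigma_k-\sigma)\bE(\sigma)\|\to0.
$$
This proves compactness.

Now let $\bg_k\to\bg$ and $\Phi_{\bg_k}(\sigma_k)\le\inf_{\mathcal A}\Phi_{\bg_k}+1/k$. Comparison with $0\in\mathcal A$ shows that $\{\sigma_k\}$ is bounded. Along the subsequence above, for every $\tau\in\mathcal A$,
$$
\Phi_\bg(\sigma)\le\liminf_{k\to\infty}\Phi_{\bg_k}(\sigma_k)\le\lim_{k\to\infty}\Phi_{\bg_k}(\tau)=\Phi_\bg(\tau).
$$
This proves stability, and the choice $\bg_k=\bg$ proves existence.
\end{proof}

\section{Concluding remarks}\label{s5}

We have reduced the non-uniqueness theorem of \cite{CLZ} to two computations inside the conductor. The first constructs the field of a source in $W^\perp$. The second shows that a buried current always has a component in $W^\perp$, and that the remaining component is at most the fraction $1/\cosh(d/\delta)$ of the current in norm. The air region enters only through uniqueness for the forward problem. Whether two different conductivities can produce identical data for one given applied current is a separate question, which we have not addressed.

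\begin{thebibliography}{99}

\bibitem{ACTV} S. Acosta, S. Chow, J. Taylor and V. Villamizar, On the multi-frequency inverse source problem in heterogeneous media, Inverse Problems, 28 (2012), 075013.

\bibitem{Agmon} S. Agmon, Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations, Princeton University Press, 1982.

\bibitem{AM} R. Albanese and P. Monk, The inverse source problem for Maxwell's equations, Inverse Problems, 22 (2006), 1023--1035.

\bibitem{ACV} A. Alonso Rodr\'iguez, J. Cama\~no and A. Valli, Inverse source problems for eddy current equations, Inverse Problems, 28 (2012), 015006.

\bibitem{BS} M. Sh. Birman and M. Z. Solomyak, $L_2$-theory of the Maxwell operator in arbitrary domains, Russian Math. Surveys, 42 (1987), 75--96.

\bibitem{BC} N. Bleistein and J. K. Cohen, Nonuniqueness in the inverse source problem in acoustics and electromagnetics, J. Math. Phys., 18 (1977), 194--201.

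\bibitem{CLZ} J. Chen, Y. Liang and J. Zou, Mathematical and numerical study of a three-dimensional inverse eddy current problem, arXiv:1908.08683 (2019). Statement numbers refer to this version.

\bibitem{CL} J. Chen and Z. Long, An iterative method for the inverse eddy current problem with total variation regularization, arXiv:2303.14365 (2023).

\bibitem{DW} A. J. Devaney and E. Wolf, Radiating and nonradiating classical current distributions and the fields they generate, Phys. Rev. D, 8 (1973), 1044--1047.

\bibitem{GR} V. Girault and P.-A. Raviart, Finite Element Methods for Navier--Stokes Equations, Springer, 1986.

\bibitem{HJN} H. Haddar, P. Joly and H.-M. Nguyen, Construction and analysis of approximate models for electromagnetic scattering from imperfectly conducting scatterers, arXiv:0709.3736 (2007).

\bibitem{JK} D. Jerison and C. E. Kenig, The inhomogeneous Dirichlet problem in Lipschitz domains, J. Funct. Anal., 130 (1995), 161--219.

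\bibitem{PS} D. Pauly and M. Schomburg, Hilbert complexes with mixed boundary conditions part 1: de Rham complex, Math. Methods Appl. Sci., 45 (2022), 2465--2507.

\bibitem{QV} A. Quarteroni and A. Valli, Domain Decomposition Methods for Partial Differential Equations, Oxford University Press, 1999.

\bibitem{VV} M. Venouziou and G. C. Verchota, The mixed problem for harmonic functions in polyhedra of $\mathbb R^3$, Proc. Sympos. Pure Math., 79, Amer. Math. Soc., 2008; arXiv:0803.0957.

\end{thebibliography}

\end{document}
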